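\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Hs}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\sgn}{sgn}

\title{Long-time limit of competing attraction\\ and repulsion on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

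\begin{abstract}
We study the deterministic motion of $N$ tokens on $\Sp^{n-1}$ driven by attractive self-attention heads and by one repulsive head of range $\sqrt\e$. Peletier and Shalova proposed this model and related it to an aggregation equation with porous-medium diffusion. We determine its behaviour in infinite time. Suppose that the attractive heads have inverse temperatures at most $\log(\frac{n-1}2+\frac1n)$, that $\e$ is small and that $N\gtrsim\e^{-(n+1)/2}$. Then almost every initial configuration converges to an equilibrium whose empirical measure is close to a \emph{global} minimizer of the aggregation-diffusion energy. This minimizer is uniform below an explicit threshold. Above the threshold it is a single spherical cap, unique up to rotation. The main step is a classification of the stationary states that are stable under transport, where different clusters cannot exchange mass. For $n\ge5$ and arbitrary temperatures we prove that every local minimizer in the Wasserstein-2 distance is global, and that any other stable state has at least $n-3$ clusters.
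\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Attraction with and without local repulsion}

Let $n\ge3$ and $\Sp=\Sp^{n-1}$. We consider tokens $x_1,\dots,x_N\in\Sp$ that follow
\begin{equation}\tag{P}\label{eq:P}
\dot x_i=\frac1N\sum_{j=1}^N\nabla_x(K-V_\e)(x_i,x_j),
\end{equation}
where $\nabla$ is the spherical gradient and
\begin{equation}\label{eq:kernels}
K(x,y)=k(x\cdot y)=\sum_{m=1}^M\alpha_me^{\beta_m x\cdot y},
\qquad
V_\e(x,y)=\frac1{Z_\e}e^{-|x-y|^2/2\e}.
\end{equation}
Here $\alpha_m,\beta_m>0$, and $Z_\e$ gives $V_\e(x,\cdot)$ unit mass. Since $V_\e$ is a multiple of $e^{x\cdot y/\e}$, this is the toy transformer of \cite{GLPR} with $M$ attractive heads and one strongly localized repulsive head. It was proposed by Peletier and Shalova \cite{PS}. The empirical measure of the tokens solves
\begin{equation}\tag{AE}\label{eq:AE}
\partial_t\mu=\nabla\cdot\big(\mu\nabla(V_\e-K)*\mu\big),
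\end{equation}
whose formal limit as $\e\to0$ is
\begin{equation}\tag{ADE}\label{eq:ADE}
\partial_t\rho=\tfrac12\Delta\rho^2-\nabla\cdot(\rho\nabla K*\rho).
\end{equation}
These two equations are the Wasserstein gradient flows of
\[
\F_\e(\mu)=\frac12\iint(V_\e-K)\,d\mu\,d\mu
\qquad\text{and}\qquad
\F(\rho)=\frac12\int\rho^2\,d\sigma-\frac12\iint K\,d\rho\,d\rho .
\]
We call the global minimizers of $\F$ \emph{ground states}.

Without repulsion, almost every configuration collapses to one point. It is argued in \cite[Section 5.3]{PS} that a repulsive head should preserve this selection while keeping a spread of nearby tokens alive. This is a statement about $t\to\infty$, and a limit theorem on bounded time intervals cannot decide it. The tokens might freeze into several separate droplets, and the outcome might depend on the initial data.

We show that this does not happen when the attraction has long range. For a single attractive head our main result, Theorem~\ref{th:tokens}, reads as follows.
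\begin{quote}
\emph{Let $e^{\beta}\le\frac{n-1}2+\frac1n$, let $\e$ be small, and let $N\ge c\,\e^{-(n+1)/2}$. For almost every initial configuration the solution of \eqref{eq:P} converges as $t\to\infty$, and the final distribution of the tokens is close to a ground state. Except at one critical strength of the attraction, the ground state is unique up to rotation.}
\end{quote}
There is no noise in the system and no assumption on the initial distribution, and the strength $\alpha$ of the attraction is arbitrary.

\paragraph{Heuristic explanation.}
A generic trajectory ends at a critical point with non-negative Hessian. As $\e\to0$ such points should approach a stationary state $\rho$ of \eqref{eq:ADE} whose energy cannot be lowered to second order by a flow. This is a weak form of stability, because a flow preserves the mass of every connected component of $\{\rho>0\}$. We therefore have an unknown number of constraints, and cannot use competitors that move mass from one droplet to another.

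Infinitesimal rotations of $\rho$ satisfy all these constraints, and they are neutral directions. If $\rho$ had no continuous symmetry, there would be about $n^2/2$ independent ones. On the other hand, a trace estimate shows that a stable state has at most $ne^\beta$ neutral directions. So $\rho$ has a continuous symmetry. An inequality for the exponential kernel improves any such symmetry to invariance under the rotations of a plane. A Perron--Frobenius argument then shows that $\rho$ is a single cap.

\subsection{Related work}

\paragraph{Clustering of tokens.}
Almost sure collapse under pure attraction is proved in \cite{MTG,GLPR,CRMB} on spheres and in \cite{PRY} on the circle. We share with these works the reduction to critical points with non-negative Hessian. The test directions used on spheres contract the whole configuration. With repulsion such a contraction costs energy, and it no longer gives an instability. Gradient structures for several heads are studied in \cite{Pen}. We know of no earlier result that identifies the long-time limit of \eqref{eq:P}.

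\paragraph{Non-linear diffusion limits.}
The porous medium equation was derived from localized repulsion in \cite{Oel}; see \cite{BE} for a variational approach and \cite{CGS} for rates. On the sphere, \cite{PS} proves convergence of \eqref{eq:AE} to \eqref{eq:ADE} along subsequences on bounded time intervals. It requires a non-negative convolution square root of $V_\e$, a property left open there for the exponential kernel. We do not use this property. A limit that is uniform in time is obtained in \cite{ABPR} for a non-local approximation of the heat equation, which has only one equilibrium.

\paragraph{Stationary states of aggregation-diffusion equations.}
In $\R^d$ with an attractive kernel, stationary states are radially decreasing \cite{CHVY}. For quadratic diffusion they are unique up to translation \cite{BDF,Kaib,DYY}. The symmetry proof moves mass towards a hyperplane and does not extend to the sphere, where opposite forces can balance. Fetecau and Park \cite{FP} classify the stable states on the sphere for porous-medium diffusion and the kernel $x\cdot y$. For that kernel axial symmetry follows directly from the Euler--Lagrange equation. For attention kernels with \emph{linear} diffusion, bifurcations and phase transitions are analysed in \cite{SS,MR}. On the circle, \cite{GGHPS} shows that global minimizers with linear diffusion have at most one cluster, and describes coarsening by exchange of mass. That mechanism is absent from \eqref{eq:P}.

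\paragraph{Origin of the methods.}
Summing the second variation over a vector-valued test function goes back to the theory of stable submanifolds of spheres \cite{Sim,BCE}. The sign argument for rotational derivatives is familiar from semilinear equations of low Morse index \cite{PW}. Uniqueness through a positive eigenfunction is the idea of \cite{BDF,Kaib}. Lemma~\ref{lem:zero} is the topological step in the centre transversal theorem \cite{ZV,Dol}. Testing a local minimizer with the Laplacian of its potential appears in \cite{BCLR}.

\subsection{Main contributions}
\begin{enumerate}
\item We identify the long-time limit of the $N$-token system for almost every initial configuration, under the long-range Assumption~\ref{ass:long} (Theorem~\ref{th:tokens}).
\item Under the same assumption we prove that every stationary state of \eqref{eq:ADE} that is stable under transport is a ground state, and we determine the ground states (Theorem~\ref{th:ADE}).
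\item For $n\ge5$ and arbitrary $\beta_m$ we prove that $\F$ has no non-global local minimizers in the Wasserstein-2 distance, and that all local minimizers of $\F_\e$ approach ground states. A stable state that is not a ground state must have at least $n-3$ clusters and a finite symmetry group (Theorems~\ref{th:ADE} and~\ref{th:all}).
\end{enumerate}
We do not know whether these exceptional states exist when Assumption~\ref{ass:long} fails; see Section~\ref{sec:discussion}.

\subsection{Notation}
We write $\sigma$ for the uniform probability measure on $\Sp$ and identify a measure with its density with respect to $\sigma$. The product in $L^2(\sigma)$ is $\langle\cdot,\cdot\rangle$, and $(K*\mu)(x)=\int K(x,y)\,d\mu(y)$. The Wasserstein-2 distance is $W_2$. We set $\F=+\infty$ outside $L^2$, and write $\M$ for the set of ground states. It is non-empty by the direct method.

For an antisymmetric matrix $A$ let $D_Af(x)=\nabla f(x)\cdot Ax$. If $f$ is Lipschitz, then $\int D_Af\,d\sigma=0$ and $D_A(K*f)=K*D_Af$. For a unit vector $e$ and $e'\perp e$, we write $D_{e,e'}$ when $Ax=(x\cdot e)e'-(x\cdot e')e$. We let $R_e$ be the reflection in $e^\perp$ and $H_e=\{x\in\Sp:x\cdot e>0\}$. A function $h$ is \emph{$e$-odd} if $h\circ R_e=-h$.

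\section{Properties of the interaction kernels}

\subsection{Spherical harmonics}
Let $Y$ be a spherical harmonic of degree $l$ on $\Sp^{d-1}$, so that $-\Delta Y=\lambda_lY$ with $\lambda_l=l(l+d-2)$. With $d\omega$ the uniform probability measure, the Funk--Hecke formula \cite{DX} gives
\begin{equation}\label{eq:FH}
\int e^{z\,\omega\cdot\omega'}Y(\omega')\,d\omega'=i_l(z)Y(\omega),
\qquad
i_l(z)=\sum_{j\ge0}\frac{\Gamma(d/2)\,z^{l+2j}}{2^{l+2j}\,j!\,\Gamma(l+j+d/2)} .
\end{equation}
Take $d=n$. Convolution with $V_\e$ multiplies harmonics of degree $l$ by a number $\hat V_{\e,l}>0$. As $V_\e$ is an approximate identity, $\hat V_{\e,l}\to1$ when $\e\to0$. Also $Z_\e$ is comparable to $\e^{(n-1)/2}$. Convolution with $K$ multiplies linear functions by
\begin{equation}\label{eq:kappa}
\kappa=\sum_{m=1}^M\alpha_m\,\Gamma(n/2)\,(2/\beta_m)^{n/2-1}I_{n/2}(\beta_m),
\end{equation}
where $I_{n/2}$ is the modified Bessel function.

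\subsection{Admissible attractive kernels}
Throughout the paper $K$ has the form \eqref{eq:kernels}. The following condition is imposed only where stated.

\begin{assumption}[Long-range attraction]\label{ass:long}
The profile $k$ satisfies
\[
\frac{k'(1)}{k'(0)}\le\frac{n-1}2+\frac1n .
\]
\end{assumption}

It holds if $e^{\beta_m}\le\frac{n-1}2+\frac1n$ for all $m$. It does not restrict the number of heads or the overall size of $K$.

\subsection{Estimates}

\begin{lemma}[Odd functions]\label{lem:odd}
Let $h\in L^2(\Sp)$ be $e$-odd.
\begin{enumerate}
\item[(i)] If $h\ge0$ on $H_e$ and $h\ne0$, then $K*h>0$ on $H_e$.
\item[(ii)] The function $h^\sharp=\sgn(x\cdot e)|h|$ satisfies $\langle h^\sharp,K*h^\sharp\rangle\ge\langle h,K*h\rangle$. Equality holds only if $h$ does not change sign in $H_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $K*h$ is $e$-odd, and
\[
(K*h)(x)=\int_{H_e}\big[k(x\cdot y)-k(x\cdot R_ey)\big]h(y)\,d\sigma(y).
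\]
For $x,y\in H_e$ the bracket is positive, since $k$ is strictly increasing and $x\cdot R_ey=x\cdot y-2(x\cdot e)(y\cdot e)$. Both claims follow.
\end{proof}

Let $E\subset\R^n$ be a subspace of dimension $d\ge2$. Write
\[
x=\xi+r\omega,\qquad \xi\in E^\perp,\quad \omega\in E\cap\Sp,\quad r=\sqrt{1-|\xi|^2}.
\]
Then $d\sigma=d\nu(\xi)\,d\omega$ for a probability measure $\nu$, and $1/r$ is integrable. We allow $E=\R^n$, in which case $\nu=\delta_0$. For Lipschitz $f$ define
\[
\nabla^Ef=\frac1r\nabla_\omega f,\qquad b_E(f)=\int f\,\frac\omega r\,d\sigma\in E .
\]
Thus $\nabla^Ef$ is the component of $\nabla f$ tangent to the orbits of the orthogonal group $O(E)$. We regard it as a bounded function with values in $E$. The divergence theorem on $\Sp^{d-1}$ gives
\begin{equation}\label{eq:parts}
\int\nabla_\omega g\,d\omega=(d-1)\int g\,\omega\,d\omega,
\qquad\text{and hence}\qquad
\int\nabla^Ef\,d\sigma=(d-1)\,b_E(f).
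\end{equation}
The next inequality is the place where the exponential form of the kernel is used.

\begin{proposition}[Gradient inequality]\label{prop:key}
Let $\dim E\ge4$ and let $f$ be Lipschitz on $\Sp$. Then
\begin{equation}\label{eq:key}
\int\nabla^Ef\cdot\nabla^E(K*f)\,d\sigma\le\iint K(x,y)\,\nabla^Ef(x)\cdot\nabla^Ef(y)\,d\sigma(x)\,d\sigma(y).
\end{equation}
Equality holds only if $f$ is invariant under $O(E)$.
\end{proposition}

\begin{proof}
Both sides are linear in $K$, so we may take $K=e^{\beta x\cdot y}$.

\emph{Step 1: Funk--Hecke formula for gradients.} Let $Y$ have degree $l\ge1$ on $\Sp^{d-1}$. Put $F=e^{z\,\omega\cdot\omega'}$, and let $P_\omega$ be the projection onto $\omega^\perp$. By \eqref{eq:parts} applied to $FY$,
\[
\int F\,\nabla Y(\omega')\,d\omega'=\int\Big[(d-1)\omega'-z\big(\omega-(\omega\cdot\omega')\omega'\big)\Big]F\,Y(\omega')\,d\omega' .
\]
We apply $P_\omega$ and use $FP_\omega\omega'=z^{-1}\nabla_\omega F$ and $(\omega\cdot\omega')F=\partial_zF$. With \eqref{eq:FH} this yields
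\begin{equation}\label{eq:FHgrad}
P_\omega\int F\,\nabla Y(\omega')\,d\omega'
=(d-1+z\partial_z)\frac{i_l(z)}z\,\nabla Y(\omega)
=\Big(i_l'(z)+\frac{d-2}zi_l(z)\Big)\nabla Y(\omega).
\end{equation}

\emph{Step 2: Separation of variables.} Expand $f=\sum_Yf_Y(\xi)Y(\omega)$ in an orthonormal basis of spherical harmonics. Since $f$ is Lipschitz, $|f_Y|\le Cr$ when $l\ge1$, and $\nabla^Ef=\sum_Yr^{-1}f_Y\nabla Y$ in $L^2$. The fields $\nabla Y$ are mutually orthogonal and have squared norm $\lambda_l$. Moreover $e^{\beta x\cdot x'}=e^{\beta\xi\cdot\xi'}e^{\beta rr'\omega\cdot\omega'}$. By \eqref{eq:FH} and \eqref{eq:FHgrad}, the left and right sides of \eqref{eq:key} are $\sum\lambda_lI_Y$ and $\sum\lambda_lJ_Y$, summed over $l\ge1$, where with $z=\beta rr'$
\begin{align*}
I_Y&=\iint e^{\beta\xi\cdot\xi'}\,\frac{i_l(z)}{r^2}\,f_Y(\xi)f_Y(\xi')\,d\nu\,d\nu,\\
J_Y&=\iint e^{\beta\xi\cdot\xi'}\,\frac1{rr'}\Big(i_l'(z)+\frac{d-2}zi_l(z)\Big)f_Y(\xi)f_Y(\xi')\,d\nu\,d\nu .
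\end{align*}
For bounded functions put $[\varphi,\psi]=\iint e^{\beta\xi\cdot\xi'}\varphi(\xi)\psi(\xi')\,d\nu\,d\nu$. Expanding the exponential shows that $[\varphi,\varphi]\ge0$. Equality forces all moments of $\varphi\nu$ to vanish, so that $\varphi=0$ $\nu$-almost everywhere.

Fix $Y$, and let $g_j=r^{l+2j-2}f_Y$ for $j\ge0$. These functions are uniformly bounded. Write $i_l(\beta s)=\sum_ja_js^{l+2j}$ and $b_j=a_j(l+2j+d-2)/\beta$. Then
\[
I_Y=\sum_{j\ge0}a_j\,[g_j,g_{j+1}],\qquad J_Y=\sum_{j\ge0}b_j\,[g_j,g_j].
\]

\emph{Step 3: Comparing the coefficients.} Let $L=l+2j+d$. By \eqref{eq:FH},
\[
\frac{a_{j+1}}{a_j}=\frac{\beta^2}{(2j+2)(2l+2j+d)},
\qquad\text{so}\qquad
\frac{b_jb_{j+1}}{a_j^2}=\frac{L(L-2)}{(2j+2)(2l+2j+d)} .
\]
The last denominator equals $(L-l-d+2)(L+l)$. The numerator exceeds it by $(d-4)L+l(l+d-2)$, which is positive for $d\ge4$. Hence $a_j\le\sqrt{b_jb_{j+1}}$, and
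\[
a_j[g_j,g_{j+1}]\le\tfrac12b_j[g_j,g_j]+\tfrac12b_{j+1}[g_{j+1},g_{j+1}].
\]
Summing over $j$ gives $I_Y\le J_Y-\frac12b_0[g_0,g_0]$. This proves \eqref{eq:key}. In the case of equality, $f_Y=0$ for every $Y$ of positive degree.
\end{proof}

\section{Stationary solutions on the sphere}

\subsection{Stability under transport}
For a smooth vector field $v$ on $\Sp$, let $\Phi^v_s$ be its flow.

\begin{definition}[Stable state]\label{def:stable}
A probability density $\rho\in L^2(\Sp)$ is a \emph{stable state} of \eqref{eq:ADE} if, for every smooth $v$,
\[
\frac d{ds}\Big|_{s=0}\F\big((\Phi^v_s)_\#\rho\big)=0
\qquad\text{and}\qquad
\frac{d^2}{ds^2}\Big|_{s=0}\F\big((\Phi^v_s)_\#\rho\big)\ge0 .
\]
\end{definition}

The derivatives exist, because $\|(\Phi^v_s)_\#\rho\|_{L^2}^2=\int\rho^2/J_s\,d\sigma$, with $J_s$ the Jacobian of $\Phi^v_s$. A local minimizer of finite energy in any Wasserstein distance, including $W_\infty$, is a stable state.

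Given a stable state, we write $u=K*\rho$ and $\Omega=\{\rho>0\}$. The next lemma shows that $\Omega$ is open. Its connected components $\Omega_i$ are the \emph{clusters} of $\rho$; there may be countably many. We extend functions on $\Omega$ by zero, and put
\[
\rho_i=\rho\one_{\Omega_i},\qquad
\Hs=\Big\{h\in L^2(\Omega):\int_{\Omega_i}h\,d\sigma=0\ \text{ for all }i\Big\},\qquad
Q(h)=\langle h,h-K*h\rangle .
\]

\begin{lemma}[First and second variation]\label{lem:var}
A stable state $\rho$ is Lipschitz, and
\begin{equation}\label{eq:EL}
\nabla\rho=\one_\Omega\nabla u\quad\text{a.e.},\qquad Q(h)\ge0\quad\text{for all }h\in\Hs .
\end{equation}
For every antisymmetric $A$, the function $h=D_A\rho$ belongs to $\Hs$ and solves
\begin{equation}\label{eq:null}
h=\one_\Omega\,K*h .
\end{equation}
\end{lemma}

\begin{proof}
The first condition in Definition~\ref{def:stable} says that $\nabla\rho^2=2\rho\nabla u$ in distributions. As $u$ is smooth, $\rho\in L^q$ implies $\rho^2\in W^{1,q}$ and so $\rho\in L^{2q}$. After finitely many steps $\rho^2$ is continuous. Hence $\Omega$ is open, and $\rho-u$ is constant on each $\Omega_i$. Since $\rho$ vanishes on $\partial\Omega_i$, both $\rho$ and the $\rho_i$ are Lipschitz, and $\nabla\rho=\one_\Omega\nabla u$.

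Let $h\in C_c^\infty(\Omega)\cap\Hs$. A compactly supported smooth function of mean zero on a connected oriented manifold is the divergence of a compactly supported smooth field. So $h=\nabla\cdot X$ with $X\in C_c^\infty(\Omega)$. Take $v=-X/\rho$, and let $h_s=(\Phi^v_s)_\#\rho-\rho$. Then $h_s\in\Hs$ and $h_s=sh+O(s^2)$, so
\[
\F(\rho+h_s)-\F(\rho)=\langle\rho-u,h_s\rangle+\tfrac12Q(h_s)=\tfrac12s^2Q(h)+O(s^3).
\]
Thus $Q(h)\ge0$. Such functions $h$ are dense in $\Hs$.

Finally, $\int_{\Omega_i}D_A\rho=\int D_A\rho_i=0$, and $D_A\rho=\one_\Omega D_Au=\one_\Omega K*D_A\rho$.
\end{proof}

We shall also use the stronger condition
\begin{equation}\label{eq:exchange}
Q(h)\ge0\qquad\text{for all }h\in L^2(\Omega)\text{ with }\int h\,d\sigma=0,
\end{equation}
which lets clusters exchange mass. Every local minimizer of $\F$ in $W_2$ of finite energy satisfies \eqref{eq:exchange}. Indeed, for $h\in C_c(\Omega)$ of mean zero and small $s$, the densities $\rho\pm sh$ are competitors, and $\F(\rho+sh)+\F(\rho-sh)-2\F(\rho)=s^2Q(h)$.

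\subsection{Stable states with a plane of rotation}
We say that $\rho$ has a \emph{plane of rotation} if it is invariant under $SO(E)$ for some two-dimensional subspace $E$, where $SO(E)$ acts trivially on $E^\perp$.

\begin{lemma}[Sign of neutral directions]\label{lem:sign}
Let $\rho$ be a stable state with a plane of rotation $E$, and let $e\in E$ be a unit vector. Then $\rho\circ R_e=\rho$, and an $e$-odd solution $h\in L^2$ of \eqref{eq:null} does not change sign in $H_e$.
\end{lemma}

\begin{proof}
The points $x$ and $R_ex$ lie on the same orbit of $SO(E)$, and this orbit is connected. So $R_e$ preserves $\rho$ and each $\Omega_i$. Consequently every $e$-odd function in $L^2(\Omega)$ belongs to $\Hs$. Equation \eqref{eq:null} gives $Q(h)=0$. If $h$ changed sign in $H_e$, Lemma~\ref{lem:odd}(ii) would give $Q(h^\sharp)<0$, contradicting \eqref{eq:EL}.
\end{proof}

\begin{lemma}[One cluster]\label{lem:mono}
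A stable state with a plane of rotation is either uniform, or equal to $(u-c)_+$, where $c\in\R$ and $u$ is a strictly increasing function of $x\cdot p$ for some $p\in\Sp$.
\end{lemma}

\begin{proof}
Take $e$ as in Lemma~\ref{lem:sign}. For $e'\perp e$, the function $D_{e,e'}\rho$ is $e$-odd and solves \eqref{eq:null}. So it does not change sign in $H_e$. By Lemma~\ref{lem:odd}(i), the function $D_{e,e'}u=K*D_{e,e'}\rho$ either vanishes identically or has no zero in $H_e$.

Fix $x_0\in H_e$. The map $e'\mapsto D_{e,e'}u(x_0)$ is linear on $e^\perp$, so it vanishes on $\{e,p\}^\perp$ for some unit vector $p\perp e$. Therefore $D_{e,e'}u\equiv0$ for all $e'\in\{e,p\}^\perp$. These rotations and their commutators span the Lie algebra of $SO(p^\perp)$. Since $n\ge3$, it follows that $u=U(x\cdot p)$, and by \eqref{eq:EL} also $\rho=\varrho(x\cdot p)$.

Now $D_{e,p}u=(x\cdot e)U'(x\cdot p)$. Thus either $U'=0$, and then $\rho=1$, or $U'$ has no zero in $(-1,1)$. In the second case we may assume $U'>0$. Then $\varrho'=\one_{\{\varrho>0\}}U'\ge0$, so $\{\varrho>0\}$ is an interval ending at $1$, and $\varrho=(U-c)_+$.
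\end{proof}

\begin{lemma}[Uniqueness]\label{lem:unique}
Consider the stable states that have a plane of rotation.
\begin{enumerate}
\item[(i)] If $\kappa<1$, any such state is uniform.
\item[(ii)] If $\kappa=1$, any such state has the form $1+b\cdot x$ with $|b|\le1$.
\item[(iii)] If $\kappa>1$, there is at most one up to rotation. It satisfies $\Omega=\{x\cdot p>\tau\}$ with $-1<\tau<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the uniform state is stable, then $Q(x\cdot e)\ge0$, that is, $\kappa\le1$. Let $\rho=\varrho(x\cdot p)$ be a non-uniform state as in Lemma~\ref{lem:mono}. Up to a null set, $\Omega=\{x\cdot p>\tau\}$ with $\tau\in[-1,1)$. Fix a unit vector $e\perp p$; it lies in a plane of rotation. The function $h=D_{e,p}\rho=(x\cdot e)\varrho'$ solves \eqref{eq:null}. It is positive on $\Omega\cap H_e$, and $K*h>0$ on $H_e$. Testing $K*h$ with $x\cdot e$ gives
\[
(\kappa-1)\int(x\cdot e)\,h\,d\sigma=\int_{\Sp\setminus\Omega}(x\cdot e)\,K*h\,d\sigma .
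\]
Hence $\kappa\ge1$, with equality exactly when $\tau=-1$. This proves (i).

If $\kappa=1$, then $h-\lambda\,x\cdot e$ solves \eqref{eq:null} for every $\lambda$. Choose $\lambda$ so that its integral over $H_e$ is zero. By Lemma~\ref{lem:sign} it vanishes, so $\varrho$ is affine. This proves (ii).

Let $\kappa>1$, and let $\tilde\rho$ be a second such state. We may assume that it has the same pole $p$ and that $\tilde\Omega\subset\Omega$. Equation \eqref{eq:null} for $h$ and $\tilde h$ gives
\[
0=\langle h,K*\tilde h\rangle-\langle\tilde h,K*h\rangle=\int_{\Omega\setminus\tilde\Omega}h\,K*\tilde h\,d\sigma .
\]
The integrand is positive almost everywhere, so $\Omega=\tilde\Omega$. Applying Lemma~\ref{lem:sign} to $h-\lambda\tilde h$ as above, we get $\varrho'=\lambda\tilde\varrho'$. Both profiles vanish at $\tau$ and both states have unit mass. Hence $\rho=\tilde\rho$.
\end{proof}

\subsection{Finding a plane of rotation}

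\begin{lemma}[Balanced subspaces]\label{lem:balanced}
Let $\rho$ be a stable state and $\dim E\ge4$. Suppose that $b_E(\rho_i)=0$ for all $i$, or that \eqref{eq:exchange} holds and $b_E(\rho)=0$. Then $\rho$ is invariant under $O(E)$. In particular it has a plane of rotation.
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_d$ be the coordinates of $\nabla^E\rho$ in an orthonormal basis of $E$. By \eqref{eq:parts} they belong to $\Hs$ in the first case, and they have mean zero in the second. So $Q(h_a)\ge0$ for each $a$. By \eqref{eq:EL} we have $|\nabla^E\rho|^2=\nabla^E\rho\cdot\nabla^Eu$. Therefore
\[
0\le\sum_aQ(h_a)=\int\nabla^E\rho\cdot\nabla^E(K*\rho)\,d\sigma-\iint K(x,y)\,\nabla^E\rho(x)\cdot\nabla^E\rho(y)\,d\sigma\,d\sigma .
\]
Thus equality holds in Proposition~\ref{prop:key}.
\end{proof}

A balanced subspace can be found in two ways. The first uses topology.

\begin{lemma}[Few constraints]\label{lem:zero}
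Let $f_1,\dots,f_q$ be continuous on $\Sp$, with $1\le q\le n-2$. There is a subspace $E$ of dimension $n-q$ such that $b_E(f_i)=0$ for all $i$.
\end{lemma}

\begin{proof}
For $R\in O(n)$ we have $b_{RE}(f)=R\,b_E(f\circ R)$, so $b_E(f)$ is continuous in $E$. Hence $E\mapsto(b_E(f_1),\dots,b_E(f_q))$ is a section of the sum of $q$ copies of the tautological bundle over the Grassmannian of $(n-q)$-planes. The rank $q(n-q)$ of this bundle equals the dimension of the base. For independent vectors $a_1,\dots,a_q$, the section given by their projections onto $E$ has exactly one zero, $\{a_1,\dots,a_q\}^\perp$, and this zero is transversal. So the Euler number of the bundle is $1$ modulo $2$, and every continuous section has a zero.
\end{proof}

The second uses symmetry, and works for any number of clusters.

\begin{lemma}[Any continuous symmetry suffices]\label{lem:cont}
If $\rho$ is a stable state and $D_A\rho=0$ for some antisymmetric $A\neq0$, then $\rho$ has a plane of rotation.
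\end{lemma}

\begin{proof}
The range $E$ of $A$ has even dimension. If $\dim E=2$ there is nothing to prove. Otherwise $\dim E\ge4$. The connected group $(e^{sA})_{s\in\R}$ preserves $E$, $\rho$, and each $\Omega_i$. So it fixes the vectors $b_E(\rho_i)\in E$. As $A$ is injective on $E$, these vectors vanish, and Lemma~\ref{lem:balanced} applies.
\end{proof}

\begin{lemma}[Counting neutral directions]\label{lem:trace}
Under Assumption~\ref{ass:long}, every stable state satisfies $D_A\rho=0$ for some antisymmetric $A\ne0$.
\end{lemma}

\begin{proof}
Write $k(z)=\sum_lc_lz^l$ with $c_l>0$. Let $\Pi$ be the orthogonal projection of $L^2(\Sp)$ onto $\Hs$. Define operators on $\Hs$ by
\[
Th=\Pi(K*h),\qquad T_lh=c_l\,\Pi\Big(\int(x\cdot y)^lh(y)\,d\sigma(y)\Big).
\]
Each $T_l$ is non-negative, because $(x\cdot y)^l=x^{\otimes l}\cdot y^{\otimes l}$. Also $T_0=0$ and $T=\sum_{l\ge1}T_l$. Stability means that $T\le\mathrm{Id}$.

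\emph{Step 1: The trace.} For any $f$,
\[
\|\Pi f\|^2=\sum_i\frac1{2\sigma(\Omega_i)}\iint_{\Omega_i\times\Omega_i}|f(x)-f(y)|^2\,d\sigma\,d\sigma .
\]
Apply this to the coordinates of $x^{\otimes l}$, and use $|x^{\otimes l}-y^{\otimes l}|^2=2-2(x\cdot y)^l$. We find
\[
\tr T_l=c_lS_l,\qquad S_l=\sum_i\frac1{\sigma(\Omega_i)}\iint_{\Omega_i\times\Omega_i}\big(1-(x\cdot y)^l\big)\,d\sigma\,d\sigma .
\]
For $l\ge2$ and $-1\le z<1$ we have $1-z^l<l(1-z)$, so $S_l<lS_1$. The operator $T_1$ has rank at most $n$ and satisfies $T_1\le T\le\mathrm{Id}$. Hence $c_1S_1\le n$, and
\begin{equation}\label{eq:trace}
\tr(T-T_1)<S_1\sum_{l\ge2}lc_l\le n\Big(\frac{k'(1)}{k'(0)}-1\Big)\le\frac{(n-1)(n-2)}2 .
\end{equation}

\emph{Step 2: The rotations.} Let $\bar x=\int x\rho\,d\sigma$. The antisymmetric matrices with $A\bar x=0$ form a space of dimension at least $(n-1)(n-2)/2$. For such $A$, Lemma~\ref{lem:var} gives $TD_A\rho=D_A\rho$. Moreover $\int x\,D_A\rho\,d\sigma=-A\bar x=0$, so $T_1D_A\rho=0$. Thus $D_A\rho$ is a fixed vector of the non-negative operator $T-T_1$. By \eqref{eq:trace}, the space of fixed vectors has dimension less than $(n-1)(n-2)/2$. So the linear map $A\mapsto D_A\rho$ is not injective.
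\end{proof}

\section{Main result}\label{sec:main}

System \eqref{eq:P} is the gradient flow on $\Sp^N$ of
\[
\mathcal E(x_1,\dots,x_N)=\frac1{2N}\sum_{i,j}(V_\e-K)(x_i,x_j)=N\F_\e(\mu),
\qquad \mu=\frac1N\sum_i\delta_{x_i}.
\]
We call a configuration \emph{stable} if it is a critical point of $\mathcal E$ with non-negative Hessian. We state the three theorems first. Their proofs are in Section~\ref{sec:proofs}, after the compactness argument.

\begin{theorem}[Long-time limit of the tokens]\label{th:tokens}
Let $n\ge3$, let Assumption~\ref{ass:long} hold, and let $c,\delta>0$. There is $\e_0>0$ such that the following holds for all $\e<\e_0$ and all $N\ge c\,\e^{-(n+1)/2}$.

For almost every initial configuration in $\Sp^N$, the solution of \eqref{eq:P} converges as $t\to\infty$ to a stable configuration. The empirical measure $\mu$ of every stable configuration satisfies
\[
\inf_{\rho\in\M}W_2(\mu,\rho)<\delta .
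\]
\end{theorem}

\begin{theorem}[Stable states of \eqref{eq:ADE}]\label{th:ADE}
A stable state $\rho$ is a ground state in each of the following cases:
\begin{enumerate}
\item[(a)] $n\ge3$ and Assumption~\ref{ass:long} holds;
\item[(b)] $n\ge5$ and $\rho$ has at most $n-4$ clusters;
\item[(c)] $n\ge5$ and $\rho$ is invariant under infinitely many rotations;
\item[(d)] $n\ge5$ and $\rho$ satisfies \eqref{eq:exchange}, for instance because it is a local minimizer in $W_2$.
\end{enumerate}
If $n\ge5$ or Assumption~\ref{ass:long} holds, the ground states are as follows, with $\kappa$ given by \eqref{eq:kappa}.
\begin{itemize}
\item For $\kappa<1$, the only ground state is the uniform density.
\item For $\kappa=1$, they are the densities $1+b\cdot x$ with $|b|\le1$.
\item For $\kappa>1$, they are the rotations of a single density $\rho_*$. This density is a Lipschitz function of $x\cdot p$. For some $\tau\in(-1,1)$ it vanishes when $x\cdot p\le\tau$, and is strictly increasing when $x\cdot p>\tau$.
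\end{itemize}
\end{theorem}

\begin{theorem}[Arbitrary temperatures]\label{th:all}
Let $n\ge5$, and let $\alpha_m,\beta_m>0$ be arbitrary.
\begin{enumerate}
\item[(i)] Let $\e\to0$ with $N\ge c\,\e^{-(n+1)/2}$ for a fixed $c>0$. Every weak limit of empirical measures of stable configurations is a stable state. It is therefore a ground state, unless it has at least $n-3$ clusters and a finite symmetry group.
\item[(ii)] For each $\delta>0$ there is $\e_0>0$ such that, for $\e<\e_0$, every local minimizer of $\F_\e$ in $W_2$ lies within distance $\delta$ of $\M$.
\end{enumerate}
\end{theorem}

\subsection{Compactness of stable configurations}
The basic quantity is
\[
\mathcal D_\e(\mu)=-\iint\Delta_xV_\e(x,y)\,d\mu(x)\,d\mu(y).
\]

\begin{lemma}[Stability gives regularity]\label{lem:H1}
If $\mu$ is the empirical measure of a stable configuration, then
\[
\mathcal D_\e(\mu)\le2\|\Delta_xK\|_\infty+\frac{n-1}{N\e Z_\e}.
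\]
In particular, $\mathcal D_\e(\mu)$ is bounded for $\e\le1$ and $N\ge c\,\e^{-(n+1)/2}$.
\end{lemma}

\begin{proof}
The trace of the Hessian of $\mathcal E$ is $\frac1N\sum_{i\ne j}\Delta_x(V_\e-K)(x_i,x_j)$, and it is non-negative. Divide by $N$ and add the diagonal terms, using $\Delta_xV_\e(x,y)|_{y=x}=-(n-1)/(\e Z_\e)$.
\end{proof}

To pass to the limit in the Hessian, we need the distribution of pairs of tokens at distance of order $\sqrt\e$. Given $\mu_\e$, let $\pi_\e$ be the image of the measure $V_\e(x,y)\,d\mu_\e(x)\,d\mu_\e(y)$ under the map
\[
(x,y)\mapsto(x,\zeta)\in\Sp\times\R^n,\qquad\zeta=\frac{x-y}{\sqrt\e}.
\]
Let $\gamma_x$ be the standard Gaussian measure on the tangent space $x^\perp$.

\begin{lemma}[Pair distribution]\label{lem:pair}
Suppose that, along a sequence $\e\to0$, the probability measures $\mu_\e$ converge weakly to $\rho$ and $\mathcal D_\e(\mu_\e)$ is bounded. Then $\rho\in L^2(\Sp)$, and $\pi_\e$ converges weakly to
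\[
d\pi=\rho(x)^2\,d\sigma(x)\,d\gamma_x(\zeta).
\]
Moreover, $\int e^{\lambda|\zeta|}\,d\pi_\e$ is bounded for every $\lambda>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: Square roots.} For $\varphi\in C(\Sp)$ put $w_\e^\varphi=\sum_l\hat V_{\e,l}^{1/2}\proj_l(\varphi\mu_\e)$, where $\proj_l$ projects onto harmonics of degree $l$. Let $w_\e=w_\e^1$. Then $\int w_\e\,d\sigma=1$ and $\|\nabla w_\e\|_{L^2}^2=\mathcal D_\e(\mu_\e)$, so $w_\e$ is bounded in $H^1$. Its harmonic coefficients converge to those of $\rho$. Thus $\rho\in L^2$, and $w_\e\to\rho$ strongly in $L^2$. Since $V_\e\ge0$,
\[
\|w_\e^\varphi\|_{L^2}^2=\iint V_\e(x,y)\varphi(x)\varphi(y)\,d\mu_\e\,d\mu_\e\le\|\varphi\|_\infty^2\|w_\e\|_{L^2}^2 .
\]
Hence $w_\e^\varphi\to\varphi\rho$ weakly in $L^2$. For any rotations $R_\e\to\mathrm{Id}$ we conclude that
\begin{equation}\label{eq:rot}
\iint\varphi(x)V_\e(x,R_\e y)\,d\mu_\e(x)\,d\mu_\e(y)=\langle w_\e^\varphi,w_\e\circ R_\e^{-1}\rangle\longrightarrow\int\varphi\rho^2\,d\sigma .
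\end{equation}

\emph{Step 2: Rotations as exponential tilts.} Take $R_\e=e^{\sqrt\e A}$ with $A$ antisymmetric. Inserting $y=x-\sqrt\e\zeta$ gives
\[
\log\frac{V_\e(x,R_\e y)}{V_\e(x,y)}=\frac{x\cdot(R_\e-\mathrm{Id})y}\e=Ax\cdot\zeta-\tfrac12|Ax|^2+O\big(\sqrt\e(1+|\zeta|)\big).
\]
The error is bounded, since $\sqrt\e|\zeta|\le2$. So by \eqref{eq:rot}, $\int e^{Ax\cdot\zeta}\,d\pi_\e$ is bounded for each $A$.

When $x\cdot y\ge0$ we have $|\zeta|^2\le2\sum_{a<b}(x_a\zeta_b-x_b\zeta_a)^2$. On this set $e^{\lambda|\zeta|}$ is therefore at most a finite sum of functions $e^{Ax\cdot\zeta}$. The pairs with $x\cdot y<0$ contribute at most $Z_\e^{-1}e^{-1/\e+2\lambda/\sqrt\e}$. This proves the exponential bound, and with it tightness.

\emph{Step 3: The limit.} Let $\pi$ be a limit point. It is concentrated on $\{x\cdot\zeta=0\}$, because $x\cdot\zeta=\sqrt\e|\zeta|^2/2$. By \eqref{eq:rot} and the exponential bound,
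\[
\int\varphi(x)\,e^{Ax\cdot\zeta-|Ax|^2/2}\,d\pi=\int\varphi\rho^2\,d\sigma
\qquad\text{for all }\varphi\text{ and }A .
\]
The choice $A=0$ identifies the first marginal as $\rho^2\sigma$. Now let $A$ run through a countable dense set. For $\rho^2\sigma$-almost every $x$, the Laplace transform of the conditional law of $\zeta$ agrees with that of $\gamma_x$ on a dense subset of $x^\perp$. By convexity it is finite and continuous on $x^\perp$. So the conditional law is $\gamma_x$.
\end{proof}

\begin{lemma}[Convergence of the variations]\label{lem:deriv}
In the setting of Lemma~\ref{lem:pair}, for every smooth vector field $v$ and for $j=1,2$,
\[
\frac{d^j}{ds^j}\Big|_{s=0}\F_\e\big((\Phi^v_s)_\#\mu_\e\big)\longrightarrow\frac{d^j}{ds^j}\Big|_{s=0}\F\big((\Phi^v_s)_\#\rho\big).
\]
\end{lemma}

\begin{proof}
The terms containing $K$ converge because $K$ is smooth. Extend $\Phi_s=\Phi_s^v$ smoothly to $\R^n$, and put $q_\e(s)=|\Phi_sx-\Phi_sy|^2/\e$. Then
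\[
G_\e(s):=\iint V_\e(\Phi_sx,\Phi_sy)\,d\mu_\e\,d\mu_\e=\int e^{(|\zeta|^2-q_\e(s))/2}\,d\pi_\e .
\]
We have $q_\e(0)=|\zeta|^2$. By Taylor's formula, for $j=1,2$,
\[
\partial_s^jq_\e(0)=\partial_s^j\big|_{s=0}|D\Phi_s(x)\zeta|^2+O(\sqrt\e|\zeta|^3).
\]
So $G_\e'(0)$ and $G_\e''(0)$ are integrals against $\pi_\e$ of fixed polynomials in $\zeta$ with continuous coefficients, up to errors that tend to zero. By Lemma~\ref{lem:pair} they converge to the corresponding derivatives of
\[
\int e^{(|\zeta|^2-|D\Phi_s(x)\zeta|^2)/2}\,d\pi=\int\frac{\rho^2}{J_s}\,d\sigma=\|(\Phi_s)_\#\rho\|_{L^2}^2 .
\]
The first equality is a Gaussian integral on each tangent space.
\end{proof}

\subsection{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:ADE}]
We first show that $\rho$ has a plane of rotation in each case.
\begin{itemize}
\item In case (a), combine Lemmas~\ref{lem:trace} and~\ref{lem:cont}.
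\item In case (b), apply Lemma~\ref{lem:zero} to the functions $\rho_i$. The resulting subspace has dimension at least $4$, so Lemma~\ref{lem:balanced} applies.
\item In case (c), the symmetry group is an infinite compact Lie group. It contains a one-parameter subgroup, and Lemma~\ref{lem:cont} applies.
\item In case (d), apply Lemma~\ref{lem:zero} with $q=1$ and $f_1=\rho$, and then Lemma~\ref{lem:balanced}.
\end{itemize}

Ground states exist, they are stable, and they satisfy \eqref{eq:exchange}. By case (a) or (d) they too have a plane of rotation. For $\kappa\ne1$, Lemma~\ref{lem:unique} allows only one stable state with a plane of rotation, up to rotation. So $\rho$ is a ground state, and its shape is given by Lemmas~\ref{lem:mono} and~\ref{lem:unique}. For $\kappa=1$, both $\rho$ and the ground states have the form $1+b\cdot x$. All these densities have the same energy, since $Q(b\cdot x)=0$. Hence they are all ground states.
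\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tokens}]
We use two standard facts about the gradient flow of a real-analytic function on a compact real-analytic Riemannian manifold. First, every trajectory converges to a critical point \cite{Loj}. Second, the initial points whose limit has a negative Hessian eigenvalue form a null set. The latter follows from the centre-stable manifold theorem \cite{Shub}; see also \cite{GLPR,CRMB}. Applied to $\mathcal E$, these facts give the first assertion.

Suppose that the second assertion fails. Then there are $\e\to0$, numbers $N\ge c\,\e^{-(n+1)/2}$, and stable configurations whose empirical measures $\mu_\e$ stay at distance at least $\delta$ from $\M$. Along a subsequence $\mu_\e\to\rho$ weakly, and hence in $W_2$. By Lemma~\ref{lem:H1}, the hypotheses of Lemma~\ref{lem:pair} hold.

Let $v$ be a smooth vector field. The curve $s\mapsto(\Phi_s^vx_1,\dots,\Phi_s^vx_N)$ passes through a critical point of $\mathcal E$ with non-negative Hessian. So $s\mapsto\F_\e((\Phi^v_s)_\#\mu_\e)$ has zero first derivative and non-negative second derivative at $s=0$. By Lemma~\ref{lem:deriv}, $\rho$ is a stable state. By Theorem~\ref{th:ADE}(a), $\rho\in\M$, which is a contradiction.
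\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
The preceding proof shows that $\rho$ is a stable state without using Assumption~\ref{ass:long}. Thus (i) follows from Theorem~\ref{th:ADE}(b) and (c).

For (ii), let $\mu_\e$ be local minimizers with $\e\to0$ and $\mu_\e\to\rho$ weakly. By compactness it suffices to show that $\rho\in\M$. Comparison with $(1-s)\mu_\e+s\delta_y$ shows that $(V_\e-K)*\mu_\e$ attains its minimum at $\mu_\e$-almost every point. Its Laplacian is non-negative at these points, so $\mathcal D_\e(\mu_\e)\le\|\Delta_xK\|_\infty$. Comparison with $(\Phi^v_s)_\#\mu_\e$ and Lemma~\ref{lem:deriv} show that $\rho$ is a stable state.

Now let $\varphi\in C(\Sp)$ satisfy $\int\varphi\,d\rho=0$, and put $\varphi_\e=\varphi-\int\varphi\,d\mu_\e$. Comparison with $(1\pm s\varphi_\e)\mu_\e$ gives
\[
\iint(V_\e-K)(x,y)\,\varphi_\e(x)\varphi_\e(y)\,d\mu_\e\,d\mu_\e\ge0 .
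\]
By Lemma~\ref{lem:pair} the left side tends to $Q(\varphi\rho)$. The functions $\varphi\rho$ are dense among the elements of $L^2(\Omega)$ of mean zero. So \eqref{eq:exchange} holds, and Theorem~\ref{th:ADE}(d) gives $\rho\in\M$.
\end{proof}

\section{On the relation to transformer models}

In the model of \cite{GLPR,PS}, time is the depth of the network, $N$ is the length of the context and $n$ is the embedding dimension. Theorem~\ref{th:tokens} therefore describes the output of a very deep network on a long input. It applies, for example, when the input tokens are drawn independently from any density.

The attractive head in \cite{PS} has inverse temperature of order one. Assumption~\ref{ass:long} covers any fixed inverse temperature once the dimension is large enough. It allows $\beta=1$ for $n\ge7$, and $\beta=5.9$ for $n=768$.

In this regime the theorem confirms the interpretation suggested in \cite{PS} and makes it precise. If $\kappa<1$, repulsion wins and the tokens spread uniformly. If $\kappa>1$, exactly one cluster survives, and the repulsive head gives it a positive width. In the limit $\e\to0$, the width and profile of the cluster are set by the weights. The input can influence only its centre $p$.

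\begin{remark}[Normalization]
Theorem~\ref{th:tokens} remains true if the velocity of each token is divided by a positive real-analytic function of the configuration, such as a partition function shared by all heads. This changes the Riemannian metric on $\Sp^N$, but not the energy or the set of stable configurations. A separate softmax in each head is not covered, since we do not know a gradient structure for it.
\end{remark}

\section{Points of discussion}\label{sec:discussion}

\subsection{The fixed-$\e$ regime}
It is pointed out in \cite[Section 6.1]{PS} that minimizers for fixed $\e$ might have several modes. Theorem~\ref{th:all}(ii) shows that, for $n\ge5$, such structure disappears in the weak limit $\e\to0$. This holds at all temperatures, and for local as well as global minimizers. The theorem does not describe the arrangement of the mass at scale $\sqrt\e$.

\subsection{Extensions}
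The main question left open is whether Assumption~\ref{ass:long} can be removed. It enters only through Lemma~\ref{lem:trace}. By Theorem~\ref{th:ADE}, a counterexample in dimension $n\ge5$ would need at least $n-3$ clusters, no continuous symmetry, and an instability that requires exchange of mass. We expect that no such state exists. A trace bound is unlikely to prove this, because each weakly interacting droplet adds about $n$ nearly neutral directions.

The condition $N\gtrsim\e^{-(n+1)/2}$ is used only in Lemma~\ref{lem:H1}. We expect that $N\e^{(n-1)/2}\to\infty$, meaning many tokens within range of the repulsion, is enough. Finally, our arguments give no rate in $\e$ or in time, and they do not cover the circle. They also leave open the convergence of generic time-dependent solutions of the degenerate equation \eqref{eq:ADE} itself.

\end{document}
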